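\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rem}{\vspace{3mm}\noindent{\bf Remark.}}{\vspace{3mm}}
\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sm}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bW}{\mathbb W}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
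\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\pa}{\partial}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\th}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{$A_\infty$-algebra of a curve and Cauchy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a projective curve of any genus, possibly singular, over any Noetherian ring. We give closed formulas for all the products of a minimal $A_\infty$-structure on the $\Ext$-algebra of the generator $\OO_C\oplus\OO_{p_1}\oplus\ldots\oplus\OO_{p_r}$. They are expressed through the Cauchy kernel and the regular differentials of $C$. For a compact Riemann surface we obtain a second answer in terms of modular tensors, which in genus one becomes Polishchuk's formula with Eisenstein series.
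\end{abstract}
\maketitle

\section*{Introduction}

If an object $G$ generates the category of perfect complexes on a projective scheme, then this category is determined by the minimal $A_\infty$-structure on $\Ext^*(G,G)$. Homological perturbation expresses each product $m_n$ as a sum over trees, but it is rarely possible to evaluate these sums for all $n$. Polishchuk \cite{P-ell} did this for a complex elliptic curve and $G=\OO\oplus L$ with $\deg L=1$, and found that the structure constants are derivatives of Eisenstein series. In \cite{P-EK} he extended the calculation to sums of line bundles of degrees $0$ and $1$, and Kajiura \cite{Kaj} described all the products in the mirror Fukaya category. These results concern smooth curves of genus one over $\C$.

For other curves one uses the generator
$$G=\OO_C\oplus\OO_{p_1}\oplus\ldots\oplus\OO_{p_r}.$$
On an elliptic curve, for $r=1$, it differs from $\OO\oplus L$ by an autoequivalence. The corresponding $A_\infty$-structures were studied up to equivalence by Lekili and Perutz \cite{LP} for Weierstrass cubics, and by Fisette and Polishchuk \cite{FP}, \cite{P-mod} in higher genus. The closest explicit result is in \cite[Sec.~3 and Appendix]{P-mod}. For a curve of genus $g$ with a nonspecial $g$-tuple of points it provides a homotopy to be used in the tree formula, and formulas for $m_3$, $m_4$ and $m_5$.

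We compute all the $m_n$, with no restriction on the genus, on the singularities away from the marked points, or on the characteristic (Theorem \ref{main-thm}). Their generating series are obtained from the Cauchy kernel of $C$ by inverting one finite matrix. If $p_1+\ldots+p_g$ is nonspecial, this is the Brill--Noether matrix of $C$ evaluated at $g$ noncommuting points. No denominators occur, so for the universal Weierstrass cubic we get a formula over $\Z[a_1,a_2,a_3,a_4,a_6]$ (Corollary \ref{weier-cor}).

For a compact Riemann surface we also give a canonical answer. Its constants are Taylor coefficients of the kernels introduced by D'Hoker, Hidding and Schlotterer \cite{DHS} in their work on polylogarithms. In genus one they are precisely the constants of \cite[Thm.~2.5.1]{P-ell}, signs included (Corollary \ref{ell-cor}).

Finally, for a smooth curve over an algebraically closed field, one more matrix inversion gives the $A_\infty$-algebra of \emph{every} object of $D^b(C)$ (Theorem \ref{obj-thm}). On singular curves this last step is carried out only for sums of shifts of sheaves that are locally free at the singular points.

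The proof uses no trees. Following Chen's idea of a formal connection \cite{Chen}, we look for the $A_\infty$-structure together with its quasi-isomorphism to the \v Cech algebra of \cite{P-mod}. The main point is that this nonlinear problem reduces to a single linear equation (Proposition \ref{red-prop}). The relation between triple Massey products and Cauchy--Szeg\H o kernels, and the use of quasideterminants in the resulting Fay identities, go back to \cite{P-Fay}.

\section{Cauchy kernels and Eisenstein tensors}

\subsection{Definitions}\label{def-sec}

Let $k$ be a commutative Noetherian ring. A {\it marked curve of genus $g$} over $k$ consists of the following data:

\noindent (i) a flat projective $k$-scheme $C$ with one-dimensional fibers, such that $H^0(C,\OO)=k$ and $H^1(C,\OO)$ is free of rank $g$;

\noindent (ii) disjoint sections $p_1,\ldots,p_r$ of the smooth locus, whose sum is ample;

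\noindent (iii) a formal parameter $z_i$ at each $p_i$.

Set $U=C\setminus\{p_1,\ldots,p_r\}$ and
$$\KK=\prod_i k((z_i)),\qquad \KK_+=\prod_i k[[z_i]],\qquad \KK_-=\prod_i z_i^{-1}k[z_i^{-1}].$$
For $f\in\KK$ we write $f=f_++f_-$ with $f_\pm\in\KK_\pm$, and denote by $\Res_i f$ the coefficient of $z_i^{-1}$. A series in $z_i$ is regarded as an element of $\KK$ whose other components are zero.

The complex $\OO(U)\oplus\KK_+\to\KK$ computes $H^*(C,\OO)$. Choose $h_1,\ldots,h_g\in\KK_-$ projecting to a basis of $H^1(C,\OO)$. For every $\rho\in\KK_-$ there are unique constants $\om_j(\rho)$ and a unique function $Q(\rho)\in\OO(U)$ with zero constant term at $p_1$, such that
$$Q(\rho)_-=\rho-\Pi(\rho),\qquad\text{where }\ \Pi(\rho)=\sum_j\om_j(\rho)h_j.$$
The operators $\Pi$ and $Q$ are encoded by the series
$$\om_{ij}(w)=\sum_{a\ge0}\om_j(z_i^{-a-1})w^a,\qquad Q_i(w)=\sum_{a\ge0}Q(z_i^{-a-1})w^a.$$
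By Serre duality, $\om_{ij}(w)dw$ is the expansion at $p_i$ of the regular differential dual to $h_j$. The series $Q_i(w)$ is the expansion at $p_i$ of the {\it Cauchy kernel}.

We call the marking {\it nonspecial} if $r\ge g$ and $H^1(C,\OO(p_1+\ldots+p_g))=0$. In this case we take $h_j=z_j^{-1}$, so that $\om_{ij}(0)=\delta_{ij}$ for $i\le g$. On a reduced connected projective curve over an algebraically closed field, any finite set of smooth points is a part of a nonspecial marking.

\begin{rem}
Let $C$ be a compact Riemann surface with a nonspecial marking and holomorphic coordinates $z_i$. Let $E$ be its prime form and $\pa_2$ the derivative in the second argument. Comparing poles and periods, we get, up to a term independent of $P\in U$,
$$Q_i(w)(P)=-\pa_2\log E(P,w)+\sum_{j=1}^g\om_{ij}(w)\,\pa_2\log E(P,p_j).$$
Thus, in this case all the above data are expressed through theta functions.
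\end{rem}

\subsection{Weierstrass curves}\label{weier-sec}

Let $C$ be the cubic
$$Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X+a_6,\qquad a_i\in k,$$
marked by the point at infinity and the parameter $z=-X/Y$. Write the invariant differential as $\om(z)dz$ with $\om(0)=1$, and set
$$Z(z,w)=\frac{Y(z)+Y(w)+a_1X(w)+a_3}{X(z)-X(w)}.$$
Since $X(w)=w^{-2}+\ldots$, we can view $Z$ as an element of $\OO(U)((w))\subset k((z))((w))$.

\begin{lem}\label{weier-lem}
One has
$$\om(w)Z(z,w)\in\frac1{z-w}-\frac{\om(w)}{z}+\frac{\om(w)}{w}+k[[z,w]].$$
Hence, $\om_{11}=\om$, and $Q_1(w)-\om(w)Z(z,w)$ does not depend on $z$.
\end{lem}

\Pf . The first assertion says that certain universal polynomials in the $a_i$ with integer coefficients vanish. So it suffices to treat smooth cubics over $\C$. Set $u(z)=\int_0^z\om(z)dz$. The addition formula for the Weierstrass zeta-function gives
$$Z(z,w)=\zeta(u(z)-u(w))-\zeta(u(z))+\zeta(u(w))-a_1/2.$$
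Modulo functions holomorphic near the origin, the three values of $\zeta$ are $1/(\om(w)(z-w))$, $1/z$ and $1/w$. The second assertion follows by taking polar parts in $z$.
\ed

\subsection{Eisenstein tensors}\label{eis-sec}

Now let $C$ be a compact Riemann surface of genus $g\ge1$, let the $z_i$ be holomorphic coordinates, and let $\xi_1,\ldots,\xi_g$ be a basis of antiholomorphic $1$-forms. Denote by $\vol$ the Arakelov volume form, of total mass $1$, and by $\mathcal G(z,w)$ its Green function. Thus, $\mathcal G-\log|z-w|^2$ is smooth near the diagonal, $\pa_z\dbar_z\mathcal G$ is a constant multiple of $\vol(z)$ off the diagonal, and $\int\mathcal G(\cdot,w)\vol=0$. Let $\Pi_h$ be the harmonic projection on $(0,1)$-currents. The solution of $\dbar f=\gamma-\Pi_h\gamma$ with mean zero is
$$(Q_h\gamma)(z)=\frac1{2\pi i}\int_C f_\emptyset(z,w)\,\gamma(w)\wedge dw,\qquad\text{where }\ f_\emptyset=-\frac{\pa\mathcal G}{\pa w}.$$

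For words $I$ in the letters $1,\ldots,g$ define recursively
$$f_{jI}(\cdot,w)=Q_h\bigl(f_I(\cdot,w)\xi_j\bigr),\qquad c_{jI}(w)=-\Pi_h\bigl(f_I(\cdot,w)\xi_j\bigr).$$
Up to normalization, these convolutions are among the modular tensors of \cite[Sec.~3.3]{DHS}. The function $f_\emptyset(\cdot,w)$ is harmonic away from $w$, and differs from $1/(z-w)$ by a smooth function near $w$. So there is an antiholomorphic form $c_\emptyset(w)$ on $C$ such that for $z\ne w$,
\begin{equation}\label{dbar-f}
\dbar_zf_\emptyset=c_\emptyset(w),\qquad \dbar_zf_{jI}=f_I\xi_j+c_{jI}(w).
\end{equation}
For $z,w$ in a coordinate disk around $p_i$, set $\ell_\emptyset=1$ and $\ell_{jI}(z,w)=\int_w^z\ell_I(\cdot,w)\xi_j$. These functions are antiholomorphic in both variables. Take a smaller disk $\Delta\ni p_i$ and a cutoff function $\chi$, supported in the larger disk and equal to $1$ near $\overline\Delta$.

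\begin{lem}\label{reg-lem}
The function $f_I(z,w)-\chi(z)\ell_I(z,w)/(z-w)$ is smooth on $C\times\Delta$, and $c_I(w)$ depends smoothly on $w\in\Delta$.
\end{lem}

\Pf . This is clear for $I=\emptyset$. Assume it for $I$, and put $f'=\chi\ell_{jI}/(z-w)$. Since $\ell_{jI}(w,w)=0$, the current $\dbar_zf'$ contains no delta-function. Therefore, $\gamma=f_I\xi_j-\dbar_zf'$ is smooth on $C\times\Delta$. Now
$$f_{jI}=f'-\int_Cf'(\cdot,w)\vol+Q_h\gamma,\qquad c_{jI}=-\Pi_h\gamma.$$
The substitution $z\mapsto z+w$ shows that the integral is smooth in $w$. The operators $Q_h$ and $\Pi_h$ preserve smooth families.
\ed

By the {\it holomorphic Taylor series} of a smooth function we mean its Taylor series with all the conjugate variables set to zero. We define the {\it Eisenstein tensors} $e^{ij}_{ab}(I)$ by requiring that $\sum e^{ij}_{ab}(I)w^az^b$ be the holomorphic Taylor series of
$$f_I(z,w)-\delta_{ij}\frac{\ell_I(z,w)}{z-w}\qquad\text{at }(z,w)=(p_j,p_i).$$
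Likewise, $\sum c^i_a(I)w^a$ denotes the holomorphic Taylor series of $c_I(w)$ at $p_i$. These quantities are multilinear in the forms $\xi_j$ listed in $I$. As multilinear maps they depend only on the marked curve.

Let $\Sm$ be the ring of smooth functions $f$ on $U$ such that $z_i^mf$ extends smoothly across $p_i$ for all $i$ and some $m$. Dividing the holomorphic Taylor series of $z_i^mf$ by $z_i^m$, we get a ring homomorphism $\la:\Sm\to\KK$. The holomorphic functions in $\Sm$ form the ring $\OO(U)$, and on them $\la$ is the Laurent expansion. By Lemma \ref{reg-lem}, the function
$$f_I^{i,a}=\frac1{a!}\,\frac{\pa^af_I}{\pa w^a}(\cdot,p_i)$$
lies in $\Sm$, and
\begin{equation}\label{la-f}
\la(f_I^{i,a})=\delta_{I,\emptyset}\,z_i^{-a-1}+\sum_{j,b}e^{ij}_{ab}(I)z_j^b.
\end{equation}

\subsection{The case of genus one}\label{g1-sec}

Let $C=\C/(\Z+\Z\tau)$, with one marked point $0$ and the flat coordinate. Set $\varpi=\pi/\Im(\tau)$ and $\xi=-\varpi\,d\bar z$. We write $(m)$ for the unique word of length $m$.

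We use the numbers $g_{a,b}=g_{b,a}$ of \cite[Sec.~1.1]{P-ell}. For $b>a$ and $a+b$ odd, $g_{a,b}/(b-a)!$ is the result of applying the normalized Weil operator $a$ times to the Eisenstein series $e^*_{b-a+1}$. For even $a+b$ we put $g_{a,b}=0$. Let $\sigma^*(z)=\sigma(z)\exp(-e_2^*z^2/2)$, where $\sigma$ is the Weierstrass sigma-function. All we need to know about $g_{a,b}$ is the following expansion, due to Bannai and Kobayashi (\cite[Thm.~1.17]{BK}; see \cite[Sec.~1.2]{P-EK} for this form of it):
\begin{equation}\label{BK-eq}
\Theta(u,v):=\frac{\sigma^*(u+v)}{\sigma^*(u)\sigma^*(v)}=\frac1u+\frac1v-\sum_{a,b\ge0}g_{a,b}\frac{u^av^b}{a!\,b!}.
\end{equation}

\begin{prop}\label{g1-prop}
One has $c_\emptyset(w)=\xi$, $c_{(m)}(w)=0$ for $m>0$, and
$$\sum_{m,a,b}e^{11}_{ab}((m))\,u^mw^az^b=-\sum_{a,b}g_{a,b}\frac{u^a(z-w)^b}{a!\,b!}.$$
\end{prop}

\Pf . By the Legendre relation, the function
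$$\Psi(u,v)=e^{-\varpi u\bar v}\Theta(u,v)=u^{-1}+\sum_{m\ge0}u^m\Psi_m(v)$$
is doubly periodic in $v$. As a distribution on $C$ it satisfies $\pa\Psi/\pa\bar v=-\varpi u\Psi+\pi\delta_0$. Integration over $C$ shows that its mean is $1/u$, so each $\Psi_m$ has mean zero. Furthermore, $\Psi_0-1/v$ is smooth near $0$, $\dbar\Psi_0=\xi$ away from $0$, and $\dbar\Psi_m=\Psi_{m-1}\xi$ as currents for $m>0$. It follows by induction that $f_{(m)}(z,w)=\Psi_m(z-w)$ and that the $c_{(m)}$ are as stated. With $v=z-w$ we have $\sum u^m\ell_{(m)}=e^{-\varpi u\bar v}$, so
$$\sum_m u^m\bigl(f_{(m)}-\ell_{(m)}/v\bigr)=e^{-\varpi u\bar v}\bigl(\Theta(u,v)-1/v\bigr)-1/u.$$
It remains to set $\bar v=0$ and use \eqref{BK-eq}.
\ed

\section{Minimal $A_\infty$-algebra of a curve}

\subsection{General construction}\label{gen-sec}

Let $A$ be a dg-algebra over $k$ with closed orthogonal idempotents $1_0,\ldots,1_r$ whose sum is $1$. Assume that $B=H^*(A)$ has a finite basis $\{1_0,\ldots,1_r\}\cup\BB$, where every $b\in\BB$ is homogeneous and lies in some $1_iB1_j$. For each such $b$ draw an arrow $y_b$ of degree $1-|b|$ from $i$ to $j$. Let $T$ be the path algebra of this quiver, completed in each degree with respect to the length of paths. Let $\wt T$ be obtained by adding a loop $\eps_i=y_{1_i}$ of degree $1$ at each vertex, and put $\eps=\sum\eps_i$.

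We denote by $T\hot V$ the module of formal sums of paths with coefficients in $V$. For $V=A$ we require the coefficient of a path from $i$ to $j$ to lie in $1_iA1_j$. Commutators and tensor products follow the Koszul rule.

We use the sign conventions of \cite[3.1]{Keller}, as does \cite{P-ell}. It is convenient to replace $m_n$ by
\begin{equation}\label{sign-eq}
\begin{gathered}
\mu_n(b_1,\ldots,b_n)=(-1)^\kappa m_n(b_1,\ldots,b_n),\\
\kappa=\binom{n-1}2+\sum_j(1-|b_j|)(n+|b_1|+\ldots+|b_{j-1}|).
\end{gathered}
\end{equation}
Let us recall the dual form of the bar construction. Define a continuous derivation $\wt D$ of $\wt T$ by
$$\sum_b\wt Dy_b\ot b=-\sum_{n,\,b_1,\ldots,b_n}y_{b_1}\cdots y_{b_n}\ot\mu_n(b_1,\ldots,b_n),$$
where the sums run over the whole basis. Then the $A_\infty$-axioms say that $\wt D^2=0$. An $A_\infty$-morphism $B\to A$ is an element $\wt\Phi\in\wt T\hot A$ of degree $1$, without constant term, such that $(\wt D+d)\wt\Phi+\wt\Phi^2=0$. A minimal structure is strictly unital when
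\begin{equation}\label{unit-eq}
\wt Dy_b=Dy_b-[\eps,y_b]\ \ (b\in\BB),\qquad \wt D\eps_i=W_i-\eps_i^2,
\end{equation}
where $D$ is a continuous derivation of $T$ of degree $1$ vanishing on the idempotents, $W_i\in1_iT1_i$ has degree $2$, and only paths of length $\ge2$ occur in $Dy_b$ and $W_i$.

\begin{lem}\label{chen-lem}
Let $D$ and $W_i$ be of this form, with no assumption on $\wt D^2$. Suppose that $\Phi\in T\hot A$ has degree $1$, that $\Phi=\sum_{b\in\BB}y_b\ot\hat b+(\text{longer paths})$, where $\hat b$ is a cocycle representing $b$, and that
\begin{equation}\label{MC-eq}
(D+d)\Phi+\Phi^2+\sum_iW_i\ot1_i=0.
\end{equation}
Then \eqref{unit-eq} defines a strictly unital minimal $A_\infty$-structure on $B$, quasi-isomorphic to $A$.
\end{lem}

\Pf . Set $\wt\Phi=\Phi+\sum\eps_i\ot1_i$. Equations \eqref{unit-eq} and \eqref{MC-eq} give $(\wt D+d)\wt\Phi+\wt\Phi^2=0$. Applying $\wt D+d$, we get $\wt D^2\wt\Phi=0$. Suppose that $\wt D^2\ne0$, and let $n$ be the least length of a path occurring in the values of $\wt D^2$ on the arrows. Only the linear part of $\wt\Phi$ contributes to the terms of length $n$ in $\wt D^2\wt\Phi$. Since the elements $\hat b$ and $1_i$ are linearly independent, these terms do not vanish, which is a contradiction. Hence, $\wt D^2=0$, and $\wt\Phi$ is an $A_\infty$-morphism inducing the identity on cohomology.
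\ed

\subsection{The case of a curve}

Let $C$ be a marked curve and $G=\OO_C\oplus\bigoplus_i\OO_{p_i}$. As in \cite{P-ell}, we compose morphisms from left to right.

Let $A$ be the algebra of $r$-tuples of $4\times4$ matrices, in which the $i$th matrix has the block form
$$\begin{pmatrix}f&\gamma_i\\0&m_i\end{pmatrix},\qquad f\in\OO(U),\quad\gamma_i\in k((z_i))^3,\quad m_i\in\operatorname{Mat}_3(k[[z_i]]),$$
with the same $f$ for all $i$. We give the matrix unit $E_{ab}$ degree $d_b-d_a$, where $(d_1,d_2,d_3,d_4)=(-1,0,0,-1)$. The differential is $[\pa,\cdot]$, where the $i$th component of $\pa$ is
$$E_{12}-z_iE_{43}.$$
The idempotent $1_0$ equals $E_{11}+E_{22}$ in every component. For $i>0$, the idempotent $1_i$ equals $E_{33}+E_{44}$ in the $i$th component and zero in the others.

\begin{lem}\label{model-lem}
The dg-algebra $A$ is quasi-isomorphic to $R\Hom(G,G)$, compatibly with the idempotents.
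\end{lem}

\Pf . Resolve $G$ by $\RR=\OO\oplus\bigoplus_i\RR_i$, where $\RR_i=[\OO(-p_i)\to\OO]$. As in \cite[Sec.~3]{P-mod}, $R\Hom(G,G)$ is represented by the \v Cech algebra $A''$ of $\mathcal End(\RR)$ for the covering by $U$ and the formal disks at the $p_i$. It consists of sections over $U$, sections over the disks, and sections over the punctured disks shifted by $[-1]$. The first act on the last from the left, and the second from the right.

Let $A'\subset A''$ be the dg-subalgebra of cochains whose component over $U$ preserves each summand of $\RR$, and whose components over the $i$th disk and punctured disk preserve $\OO\oplus\RR_i$ and each $\RR_j$ with $j\neq i$. Trivialize $\OO(-p_i)$ on the $i$th disk by $-z_i$. We get a surjection of dg-algebras $A'\to A$ by retaining the $\OO$-block over $U$, the $(\OO\oplus\RR_i)$-block over the $i$th disk, and the $\OO$-row of that block over the punctured disk.

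The complex $\RR_j$ is contractible away from $p_j$. So both $A''/A'$ and the kernel of $A'\to A$ are finite extensions of complexes of morphisms with contractible source or target. Hence, they are acyclic.
\ed

Let $h_1,\ldots,h_g\in\KK$ project to a basis of $H^1(C,\OO)$. The basis $\BB$ for $B=\Ext^*(G,G)$ consists of the following classes:

\noindent (i) $\xi_j\in\Ext^1(\OO,\OO)$, represented by $-h_jE_{12}$;

\noindent (ii) $\th_i\in\Hom(\OO,\OO_{p_i})$, represented by $E_{23}-z_i^{-1}E_{14}$;

\noindent (iii) $\eta_i\in\Ext^1(\OO_{p_i},\OO)$, represented by $E_{42}$;

\noindent (iv) $\nu_i\in\Ext^1(\OO_{p_i},\OO_{p_i})$, represented by $E_{43}$.

\noindent In (ii)--(iv) only the $i$th component is nonzero. We denote the corresponding arrows by $x_j$, $\a_i$, $\b_i$ and $t_i$. The arrows $\a_i$ have degree $1$ and all the others have degree $0$.

The part of $1_0T1_0$ of degree $0$ is $R=k\langle\langle x_1,\ldots,x_g\rangle\rangle$. We denote its part of degree $1$ by $M$. It consists of formal sums of the paths $x_I\a_it_i^a\b_ix_J$, where $x_I$ is the monomial corresponding to a word $I$. Set
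$$N_i=(z_i-t_i)^{-1}=\sum_{a\ge0}t_i^az_i^{-a-1},\qquad \phi=\sum_i\a_iN_i\b_i\in M\hot\KK_-.$$

\subsection{Calculation I: reduction to a linear equation}

Let us call a {\it gluing datum} a collection
$$\Ga\in R\hot\KK,\qquad F\in M\hot\OO(U),\qquad S\in M\hot\KK_+,\qquad Dx_1,\ldots,Dx_g\in M,$$
such that $\Ga=1-\sum x_jh_j+(\text{longer words})$, with $h_j$ projecting to a basis of $H^1(C,\OO)$, and
\begin{equation}\label{glue-eq}
D\Ga+F\Ga=\Ga K,\qquad\text{where }K=\phi+S.
\end{equation}
Here $D:R\to M$ is the continuous derivation with the given values on the $x_j$. One should think of $\Ga$ as a transition function for the universal noncommutative deformation of $\OO_C$. For fixed $\Ga$, equation \eqref{glue-eq} is linear in the remaining unknowns. We start with its homogeneous version.

\begin{lem}\label{rigid-lem}
Let $M'$ be a graded component of $1_0T1_0$. Suppose that a continuous derivation $\delta:R\to M'$ and elements $F'\in M'\hot\OO(U)$, $S'\in M'\hot\KK_+$ satisfy $\delta\Ga+F'\Ga=\Ga S'$. Then $(F',S',\delta)=(m,m,-[m,\cdot])$ for some $m\in M'$. Conversely, every triple of this form is a solution.
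\end{lem}

\Pf . The converse is obvious. So we may subtract such a triple and assume that $S'$ has zero constant term at $p_1$. If the solution is still nonzero, consider the terms of least length in $F'$, $S'$ and the $\delta x_j$. They satisfy $F'-S'=\sum(\delta x_j)h_j$. Passing to $H^1(C,\OO)$, we see that the terms $\delta x_j$ vanish. Then the terms $F'$ and $S'$ are equal to one constant, since $H^0(C,\OO)=k$. This constant is zero, and we get a contradiction.
\ed

\begin{prop}\label{red-prop}
Given a gluing datum, extend $D$ to $T$ and define $W_1,\ldots,W_r$ by
\begin{equation}\label{D-eq}
\begin{gathered}
Dt_i=\b_i\a_i,\qquad D\a_i=-\Res_i(S\a_iN_i),\qquad D\b_i=\Res_i(N_i\b_iS),\\
W_i=-\Res_i(N_i\b_iS\a_iN_i).
\end{gathered}
\end{equation}
Then there is an element $W_0\in1_0T1_0$ such that
\begin{equation}\label{curv-eq}
DK+K^2=DF+F^2=-W_0,\qquad D^2x_j=[W_0,x_j].
\end{equation}
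The data $(D,W_0,\ldots,W_r)$ define a strictly unital minimal $A_\infty$-structure on $B$, quasi-isomorphic to $R\Hom(G,G)$.
\end{prop}

\Pf . {\it Step 1.} We work at one point $p_i$ and omit the index $i$. Comparing coefficients, we see that for $f\in T\hot k[[z]]$,
$$(Nf)_-=N\Res(Nf),\qquad (fN)_-=\Res(fN)N.$$
Set $u=(S\a N)_+$, $v=(N\b S)_+$ and $q=(N\b S\a N)_+$. Then
\begin{equation}\label{uv-eq}
S\a N=u-(D\a)N,\qquad N\b S=v+ND\b.
\end{equation}
It follows that $N\b u$ and $v\a N$ differ from $N\b S\a N$ only in the powers $z^{-2},z^{-3},\ldots$. Therefore,
\begin{equation}\label{q-eq}
N\b u=q-NW_i,\qquad v\a N=q-W_iN.
\end{equation}
Since $DN=N\b\a N$ and $\a$ is odd, \eqref{uv-eq} gives
\begin{equation}\label{DaN-eq}
D(\a N)=u-K\a N,\qquad D\phi=u\b+\a v-K\phi-\phi S.
\end{equation}
Hence,
\begin{equation}\label{regular-eq}
DK+K^2=DS+S^2+u\b+\a v.
\end{equation}
In particular, $DK+K^2$ has no polar part.

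\medskip\noindent{\it Step 2.} Apply $D$ to \eqref{glue-eq} and substitute $D\Ga=\Ga K-F\Ga$. We obtain
$$D^2\Ga+(DF+F^2)\Ga=\Ga(DK+K^2).$$
As $D^2$ is a derivation, Lemma \ref{rigid-lem} gives \eqref{curv-eq}.

\medskip\noindent{\it Step 3.} It remains to construct $\Phi$ as in Lemma \ref{chen-lem}. We represent $y\ot fE_{ab}\in T\hot A$ by the matrix with the entry $(-1)^{|y|d_a}yf$ in position $(a,b)$. Then the product becomes the ordinary matrix product. The derivation $D$ becomes the operator $\bD$ that applies $D$ to all the entries and changes the signs of the first and fourth rows. Define $\bA=\pa+\Phi$ by letting its $i$th component be
$$\begin{pmatrix}-F&\Ga&0&\Ga\a N\\0&S&\a&u\\0&v&0&q\\0&\b&t-z&0\end{pmatrix}.$$
The elements $F,S,u,v,q$ involve only paths of length $\ge2$, so the linear part of $\Phi$ is given by the cocycles (i)--(iv). Let $\bW$ have components $\operatorname{diag}(W_0,W_0,W_i,W_i)$. Equation \eqref{MC-eq} says that
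$$\bF:=\bD\bA+\bA^2+\bW$$
vanishes. In the first row we have
\begin{align*}
\bF_{11}&=DF+F^2+W_0,&\bF_{12}&=-D\Ga-F\Ga+\Ga K,\\
\bF_{13}&=\Ga\a+\Ga\a N(t-z),&\bF_{14}&=-D(\Ga\a N)-F\Ga\a N+\Ga u.
\end{align*}
These are zero by \eqref{curv-eq}, \eqref{glue-eq} and \eqref{DaN-eq}. Next,
\begin{align*}
\bF_{22}&=DS+S^2+\a v+u\b+W_0,&\bF_{43}&=-Dt+\b\a,\\
\bF_{23}&=D\a+S\a+u(t-z),&\bF_{42}&=-D\b+\b S+(t-z)v,\\
\bF_{33}&=v\a+q(t-z)+W_i,&\bF_{44}&=\b u+(t-z)q+W_i.
\end{align*}
The first pair vanishes by \eqref{regular-eq}, \eqref{curv-eq} and \eqref{D-eq}, the second by \eqref{uv-eq}, and the third by \eqref{q-eq}.

We are left with $\bF_{32}$, $\bF_{24}$ and $\bF_{34}$, which have no polar parts. Consider the Bianchi identity
$$\bD\bF+\bA\bF-\bF\bA=\bD^2\bA+\bD\bW+\bA\bW-\bW\bA.$$
The entries $(4,2)$, $(2,3)$ and $(4,4)$ of its right-hand side do not depend on $z$. The same entries of its left-hand side are
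$$(t-z)\bF_{32},\qquad -\bF_{24}(t-z),\qquad \b\bF_{24}+(t-z)\bF_{34}.$$
If $(z-t)f=c$ is independent of $z$, then $f=Nc$ is purely polar, and similarly for $f(z-t)$. Hence, $\bF_{32}=\bF_{24}=0$, and then $\bF_{34}=0$. Lemmas \ref{chen-lem} and \ref{model-lem} finish the proof.
\ed

\subsection{Calculation II: two solutions}

The first solution is algebraic. Take $h_j\in\KK_-$, $\Pi$ and $Q$ as in Section \ref{def-sec}, and extend $\Pi$, $Q$ and $\om_j$ coefficientwise to $M\hot\KK_-$. Set
$$\Ga=1-\sum_jx_jh_j,\qquad \psi=\Ga\phi\,\Ga^{-1}.$$
Since $\Ga^{\pm1}-1$ is purely polar, so is $\psi$. Let $V\subset\KK_-$ be the module of polar parts of order $\le n_i$ at each $p_i$, where the $n_i\ge 0$ are chosen so that $h_j\in V$ for all $j$. For $\rho\in M\hot\KK_-$ put
$$\LL(\rho)=\Ga\cdot\bigl(\Ga^{-1}Q(\rho)_+\Ga\bigr)_-=Q(\rho)_+\Ga-\Ga\cdot\bigl(\Ga^{-1}Q(\rho)_+\Ga\bigr)_+.$$
The first expression is purely polar, and the second has poles of order $\le n_i$. Thus, $\LL(\rho)\in M\ot V$. Define an operator on $M\ot V$ by
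$$\mathcal M(b)=\Pi(b\Ga^{-1})+(1-\Pi)\bigl(b+\LL(b\Ga^{-1})\bigr).$$
It is given by a square matrix of size $\sum n_i$, whose entries are series in the operators of left and right multiplication by the $x_j$. The constant term of this matrix is the identity, so $\mathcal M$ is invertible.

\begin{lem}\label{alg-lem}
(i) The formulas
\begin{equation}\label{gen-sol}
\begin{gathered}
b=\mathcal M^{-1}\bigl(\Pi\psi+(1-\Pi)\LL(\psi)\bigr),\qquad F=Q(\psi-b\Ga^{-1}),\\
S=(\Ga^{-1}F_+\Ga)_+,\qquad \sum_j(Dx_j)h_j=\LL(\psi-b\Ga^{-1})-b
\end{gathered}
\end{equation}
define a gluing datum.

\noindent (ii) Suppose that the marking is nonspecial, and let $\Omega=(\om_{ij}(x_i))_{1\le i,j\le g}\in\operatorname{GL}_g(R)$. Then $\Ga=1-\sum_jx_jz_j^{-1}$, and these formulas become
\begin{equation}\label{ns-sol}
\begin{gathered}
(b_1,\ldots,b_g)=(\om_1(\psi),\ldots,\om_g(\psi))\,\Omega^{-1},\qquad F=Q(\psi)-\sum_{i=1}^gb_iQ_i(x_i),\\
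S=(\Ga^{-1}F_+\Ga)_+,\qquad Dx_j=\Res_j(\Ga^{-1}F_+\Ga)-b_j.
\end{gathered}
\end{equation}
\end{lem}

\Pf . (i) Put $\rho=\psi-b\Ga^{-1}$. Applying the projectors $\Pi$ and $1-\Pi$ to the equation $\mathcal M(b)=\Pi\psi+(1-\Pi)\LL(\psi)$, we get
$$\Pi\rho=0,\qquad (1-\Pi)(b-\LL(\rho))=0.$$
The first equality says that $F_-=\rho$. The second shows that the $Dx_j$ are well defined, and we have $D\Ga=b-\LL(\rho)$. Therefore,
$$\Ga^{-1}F\Ga+\Ga^{-1}D\Ga=\bigl(\phi-\Ga^{-1}b+\Ga^{-1}F_+\Ga\bigr)+\bigl(\Ga^{-1}b-(\Ga^{-1}F_+\Ga)_-\bigr)=\phi+S.$$

\noindent (ii) Take for $V$ the span of $z_1^{-1},\ldots,z_g^{-1}$, so that $1-\Pi$ vanishes on $V$. For $b=\sum b_iz_i^{-1}$ we have $b\Ga^{-1}=\sum b_i(z_i-x_i)^{-1}$. Hence, $\mathcal M$ is the right multiplication by $\Omega$, and $Q(b\Ga^{-1})=\sum b_iQ_i(x_i)$. The formula for $Dx_j$ is obtained by taking the residue at $p_j$.
\ed

\begin{rem}
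The expression for $F$ in \eqref{ns-sol} is a quasideterminant in the sense of \cite{GR}. For commuting $x_i$ it reduces to the classical determinantal formula for a Cauchy kernel with $g$ auxiliary poles. A matrix version of that formula can be found in \cite[Sec.~4]{BNR}.
\end{rem}

The second solution is analytic. Set $\ad_\emptyset=\operatorname{id}$ and $\ad_{jI}=[x_j,\ad_I(\cdot)]$.

\begin{lem}\label{an-lem}
In the situation of Section \ref{eis-sec} there is a gluing datum with
$$S=\sum_{i,j,a,b,I}e^{ij}_{ab}(I)\ad_I(\a_it_i^a\b_i)z_j^b,\qquad \sum_j(Dx_j)\xi_j=-\sum_{i,a,I}\ad_I(\a_it_i^a\b_i)\,c^i_a(I).$$
\end{lem}

\Pf . In this proof, forms are treated as scalar coefficients and commute with $T$. Define $Dx_j$ by the stated formula, and set
$$\Xi=\sum_jx_j\xi_j,\qquad \mathbf K=\sum_{i,a,I}\ad_I(\a_it_i^a\b_i)f_I^{i,a}\in M\hot\Sm.$$
By \eqref{dbar-f} and \eqref{la-f},
$$\dbar\mathbf K=\Xi\mathbf K-\mathbf K\Xi-D\Xi\ \text{ on }U,\qquad \la(\mathbf K)=\phi+S.$$

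For $f\in\Sm$ and $m\gg0$, the form $f\xi_j$ is a smooth $(0,1)$-form with values in $\OO(m\sum p_i)$, and this bundle has no $H^1$. So $f\xi_j\in\dbar\Sm$. By induction on the length of words we can therefore find $P=1+\sum x_jP_j+\ldots\in R\hot\Sm$ with $\dbar P=\Xi P$. Then $\dbar(\mathbf KP+DP)=\Xi(\mathbf KP+DP)$, which shows that
$$F=P^{-1}(\mathbf KP+DP)$$
has coefficients in $\OO(U)$. Put $\Ga=\la(P)^{-1}$. Applying $\la$ to the definition of $F$ gives \eqref{glue-eq}.

We must check that the elements $h_j=\la(P_j)$ are independent in $H^1(C,\OO)$. Suppose that $f=\sum a_jP_j-f_0$ satisfies $\la(f)\in\KK_+$, where $f_0\in\OO(U)$. On $U$ we have $\dbar f=\sum a_j\xi_j$. Near $p_i$, the difference between $f$ and an antiholomorphic primitive of this form is meromorphic and has no polar part. Hence, $f$ is smooth on $C$. The harmonic form $\sum a_j\xi_j$ is then $\dbar$-exact, so all $a_j=0$.
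\ed

When using this solution, we identify the form $\xi_j$ with the basis element of $B$ of the same name.

\subsection{Calculation III: conclusion}

Given a gluing datum, define $s^{ij}_{ab}(I,J)\in k$ and $c^i_a(I,J)\in\Ext^1(\OO,\OO)$ by
$$S=\sum s^{ij}_{ab}(I,J)\,x_I\a_it_i^a\b_ix_J\,z_j^b,\qquad \sum_jDx_j\ot\xi_j=-\sum x_I\a_it_i^a\b_ix_J\ot c^i_a(I,J).$$
Let $S^\circ\in M$ be the constant term of $S$ at $p_1$. Taking the constant term of \eqref{curv-eq} at $p_1$, we find
\begin{equation}\label{W0-eq}
-W_0=DS^\circ+(S^\circ)^2+\Res_1\bigl(z_1^{-1}(S\phi+\phi S)\bigr).
\end{equation}
Below, $\xi_I$ is the string of the $\xi_j$ corresponding to a word $I$, and $(\nu_i)^a$ is the string of $a$ copies of $\nu_i$. We omit the index $n$ of $\mu_n$.

\begin{thm}\label{main-thm}
Let $C$ be a marked curve of any genus over a Noetherian ring $k$, and let $G=\OO_C\oplus\bigoplus_i\OO_{p_i}$. Then $R\Hom(G,G)$ has a strictly unital minimal model in which the only nonzero products of elements of $\BB$ are
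\begin{align*}
\mu(\eta_i,\th_i)&=-\nu_i,\\
\mu(\xi_I,\th_i,(\nu_i)^a,\eta_i,\xi_J)&=c^i_a(I,J),\\
\mu(\xi_I,\th_i,(\nu_i)^a,\eta_i,\xi_J,\th_j,(\nu_j)^b)&=s^{ij}_{ab}(I,J)\cdot\th_j,\\
\mu((\nu_j)^b,\eta_j,\xi_I,\th_i,(\nu_i)^a,\eta_i,\xi_J)&=-s^{ij}_{ab}(I,J)\cdot\eta_j,\\
\mu((\nu_j)^b,\eta_j,\xi_I,\th_i,(\nu_i)^a,\eta_i,\xi_J,\th_j,(\nu_j)^{b'})&=s^{ij}_{a,b+b'+1}(I,J)\cdot1_j,\\
\mu(\xi_I,\th_i,(\nu_i)^a,\eta_i,\xi_J,\th_j,(\nu_j)^b,\eta_j,\xi_L)&=w\cdot1_0,
\end{align*}
where $w$ is the coefficient of $x_I\a_it_i^a\b_ix_J\a_jt_j^b\b_jx_L$ in \eqref{W0-eq}. The constants can be chosen in either of the following ways.

\noindent (i) In general, they are the coefficients of the series \eqref{gen-sol}, or of \eqref{ns-sol} for a nonspecial marking. In particular, they are polynomials over $\Z$ in the Laurent coefficients of $h_j$, $\om_{ij}$ and $Q_i$.

\noindent (ii) For a compact Riemann surface of genus $g\ge1$ with holomorphic coordinates $z_i$,
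$$s^{ij}_{ab}(I,J)=(-1)^{|J|}\sum_Le^{ij}_{ab}(L),\qquad c^i_a(I,J)=(-1)^{|J|}\sum_Lc^i_a(L),$$
where $L$ runs over the shuffles of $I$ with the reverse of $J$, counted with multiplicities.
\end{thm}

\Pf . Apply Proposition \ref{red-prop} to the gluing datum of Lemma \ref{alg-lem} or Lemma \ref{an-lem}. By Section \ref{gen-sec}, the products are the coefficients of $-Dt_i$, $-Dx_j$, $-D\a_j$, $-D\b_j$, $-W_j$ and $-W_0$. Expanding \eqref{D-eq} gives the list. For (ii), note that $\ad_L(m)$ is the sum of $(-1)^{|J|}x_Imx_J$ over all splittings of $L$ into two complementary subwords, the first being $I$ and the second the reverse of $J$.
\ed

Suppose now that $g=r=1$. We drop the indices and identify $M$ with $k[[x_L,t,x_R]]$ by sending $x^a\a t^b\b x^c$ to $x_L^at^bx_R^c$. Then the $A_\infty$-structure is determined by two series in commuting variables,
$$S=s(x_L,t,x_R,z),\qquad Dx=-c(x_L,t,x_R).$$

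\begin{cor}\label{weier-cor}
For the Weierstrass cubic of Section \ref{weier-sec} one can take $c=\om(t)/\om(x_R)$ and
\begin{align*}
s={}&\om(t)\,\frac{(t-x_L)(z-x_R)}{(t-x_R)(z-x_L)}\Bigl(Z(z,t)-Z(z,x_R)-Z(x_L,t)+Z(x_L,x_R)\Bigr)\\
&-\frac1{z-t}-\frac{\om(t)}{\om(x_R)(x_L-x_R)}.
\end{align*}
For the universal cubic these are power series over $\Z[a_1,a_2,a_3,a_4,a_6]$.
\end{cor}

\Pf . Start with the solution \eqref{ns-sol}. The variables and their differences are not zero divisors, so we may invert them. We have
$$\psi=\frac{z-x_L}{(z-t)(z-x_R)}=\frac{t-x_L}{t-x_R}\cdot\frac1{z-t}+\frac{x_L-x_R}{t-x_R}\cdot\frac1{z-x_R}.$$
The linear map $\psi\mapsto F$ in \eqref{ns-sol} kills the second summand. Hence, by Lemma \ref{weier-lem}, up to a term independent of $z$,
$$F(z)=\om(t)\,\frac{t-x_L}{t-x_R}\bigl(Z(z,t)-Z(z,x_R)\bigr).$$
Equation \eqref{glue-eq} reads $c+(z-x_R)F=(z-x_L)K$. The only denominators in $K=1/(z-t)+s$ and in $F=\psi-b_1/(z-x_R)+F_+$ are $z-t$ and $z-x_R$. So we can substitute $z=x_L$, and get $c=-(x_L-x_R)F(x_L)$. It follows that
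\begin{equation}\label{K-eq}
\frac1{z-t}+s+\frac c{x_L-x_R}=\frac{z-x_R}{z-x_L}\bigl(F(z)-F(x_L)\bigr).
\end{equation}
By \eqref{ns-sol}, modulo $x_L-x_R$ we have $c\equiv b_1\equiv\om(t)/\om(x_R)$. Lemma \ref{rigid-lem} allows us to replace $(s,c)$ by $(s+m,c-(x_L-x_R)m)$ for any $m\in M$. This preserves the left-hand side of \eqref{K-eq}, and for a suitable $m$ it makes $c$ equal to $\om(t)/\om(x_R)$.
\ed

For example, the constant term of $s$ is $-a_1$. For the cuspidal cubic $Y^2=X^3$ we have $Z(z,w)=1/(z-w)-1/z+1/w$, and the formulas give $s=0$ and $c=1$, so all the higher products vanish.

Next we specialize part (ii) of the theorem. Set
$$M'(a,b,c,d)=(-1)^{\binom{a+b+c+d+1}2}\frac{g_{a+c,b+d}}{a!\,b!\,c!\,d!}.$$

\begin{cor}\label{ell-cor}
In the situation of Section \ref{g1-sec}, the structure of Theorem \ref{main-thm}(ii) has $m_2(\th,\eta)=\xi$ and $m_2(\eta,\th)=\nu$, and its nonzero higher products are
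\begin{align*}
m_n((\xi)^a,\th,(\nu)^b,\eta,(\xi)^c,\th,(\nu)^d)&=M'(a,b,c,d)\,\th,\\
m_n((\nu)^d,\eta,(\xi)^a,\th,(\nu)^b,\eta,(\xi)^c)&=M'(a,b,c,d)\,\eta,\\
m_n((\nu)^{d'},\eta,(\xi)^a,\th,(\nu)^b,\eta,(\xi)^c,\th,(\nu)^{d''})&=M'(a,b,c,d'+d''+1)\,1_1,\\
m_n((\xi)^{a'},\th,(\nu)^b,\eta,(\xi)^c,\th,(\nu)^d,\eta,(\xi)^{a''})&=M'(a'+a''+1,b,c,d)\,1_0.
\end{align*}
\end{cor}

\Pf . By Lemma \ref{an-lem} and Proposition \ref{g1-prop}, we have $Dx=-\a\b$ and
$$s=-\sum_{a,b}g_{a,b}\frac{(x_L-x_R)^a(z-t)^b}{a!\,b!}.$$
The coefficient of $x_L^at^bx_R^cz^d$ in $s$ is $s_{abcd}=(-1)^{b+c+1}g_{a+c,b+d}/(a!\,b!\,c!\,d!)$.

To find $W_0$, we use the equality $[W_0,x]=D^2x=\Res(S\phi+\phi S)$. Record the five exponents in $x^*\a t^*\b x^*\a t^*\b x^*$ by commuting variables $x_L,t,x_M,t',x_R$. The equality becomes
$$(x_R-x_L)W_0=s(x_L,t,x_M,t')+s(x_M,t',x_R,t).$$
Since $g_{a,b}=0$ for even $a+b$, the last term equals $-s(x_R,t,x_M,t')$. Hence, $-W_0$ is the divided difference of $s$ in its first argument.

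Thus, with $d=d'+d''+1$ and $a=a'+a''+1$ in the last two cases, the coefficients of $\mu_n$ on the four strings are $s_{abcd}$, $-s_{abcd}$, $s_{abcd}$ and $s_{abcd}$. In each case $n=a+b+c+d+3$. Modulo $2$, the exponent $\kappa$ in \eqref{sign-eq} equals $\binom{n-1}2+b+c$ for the second string and $\binom{n-1}2+b+c+1$ for the other three. Only even $n$ contribute, and for them $\binom{n-1}2\equiv\binom{n-2}2$.
\ed

\begin{rem}
The spherical twist by $\OO$ takes $\OO\oplus\OO(p)$ to $\OO\oplus\OO_p$, and $M'$ is invariant under cyclic permutations of its arguments. So Corollary \ref{ell-cor} gives exactly the structure of \cite[Thm.~2.5.1]{P-ell}, once the basis elements of degree $1$ used there are multiplied by $\pi/\Im(\tau)$. Our $\nu$ corresponds to $\xi_L$.
\end{rem}

\subsection{Arbitrary objects}

Let $k$ be an algebraically closed field, $C$ a reduced connected projective curve, and $\FF$ a coherent sheaf which is locally free at the singular points. Tensoring with a line bundle does not change $R\Hom(\FF,\FF)$, so we can assume that $\FF$ is globally generated. If $d_0$ is its rank, then $d_0$ general sections give an exact sequence
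$$0\to\OO^{d_0}\to\FF\to\mathcal T\to0,$$
where $\mathcal T$ is supported at finitely many smooth points. Include these points in a nonspecial marking, and let $d_i$ be the length of $\mathcal T$ at $p_i$.

The sheaf $\mathcal T$ is an iterated extension of the $\OO_{p_i}$. Hence, $\FF$ is represented by a twisted complex (see \cite[Sec.~7]{Keller}) over the $A_\infty$-algebra of Theorem \ref{main-thm}, of the form
$$\Bigl(\OO^{d_0}\oplus\bigoplus_i\OO_{p_i}^{d_i},\ \ \sum_i(t_i^\circ\nu_i+\b_i^\circ\eta_i)\Bigr).$$
Here $t_i^\circ$ is a strictly triangular $d_i\times d_i$ matrix and $\b_i^\circ$ is a $d_i\times d_0$ matrix. For the other arrows $y$ of $\wt T$ we put $y^\circ=0$.

The endomorphisms of this twisted complex form a finite-dimensional $A_\infty$-algebra $B_\FF=B_\FF^0\oplus B_\FF^1$, quasi-isomorphic to $R\Hom(\FF,\FF)$. Its products are obtained by inserting the twisting element in all possible ways. In dual terms, we replace each arrow $y$ from $i$ to $j$ by $y^\circ+\mathbf y$, where $\mathbf y$ is a $d_i\times d_j$ matrix of free variables. Then $D_\FF\mathbf y$ is the result of making this substitution in $\wt Dy$. The substitution converges, since the $t_i^\circ$ are nilpotent and a path of degree $m$ contains at most $m+1$ arrows $\b_i$.

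Collect the new variables of degree $0$, which are coordinates on $B_\FF^1$, in a column $\mathbf u$. Collect those of degree $1$, which are coordinates on $B_\FF^0$, in a column $\mathbf v$. For degree reasons,
$$D_\FF\mathbf u=\Lambda\mathbf v,$$
where $\Lambda$ is a finite matrix of series in the left and right multiplications by the entries of $\mathbf u$. Its constant term is the differential of $B_\FF$, up to sign. Choose decompositions $B_\FF^i=H^i\oplus V^i$ such that $H^0$ is the kernel and $V^1$ is the image of this differential. Split $\mathbf u$, $\mathbf v$ and $\Lambda|_{\mathbf u_V=0}$ into blocks accordingly.

\begin{thm}\label{obj-thm}
A minimal model of $R\Hom(\FF,\FF)$ on $H^0\oplus H^1=\Ext^*(\FF,\FF)$ is given by the derivation
\begin{align*}
\mathbf u_H&\mapsto\bigl(\Lambda_{HH}-\Lambda_{HV}\Lambda_{VV}^{-1}\Lambda_{VH}\bigr)\mathbf v_H,\\
\mathbf v_H&\mapsto (D_\FF\mathbf v_H)\big|_{\mathbf u_V=0,\ \mathbf v_V=-\Lambda_{VV}^{-1}\Lambda_{VH}\mathbf v_H}.
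\end{align*}
If $C$ is smooth, then up to regrading this gives a minimal model of the endomorphism algebra of every object of $D^b(C)$.
\end{thm}

\Pf . The constant term of $\Lambda_{VV}$ is invertible, and those of the other blocks are zero. Hence, the entries of $\mathbf u_H$, $\mathbf v_H$, $\mathbf u_V$ and $D_\FF\mathbf u_V$ are free generators of the completed algebra. The closed ideal generated by the last two groups is stable under $D_\FF$. The quotient is the completed free algebra on $\mathbf u_H$ and $\mathbf v_H$, and in it $\mathbf v_V=-\Lambda_{VV}^{-1}\Lambda_{VH}\mathbf v_H$. So the induced differential is the stated one, and it has no linear part. The quotient map is dual to an $A_\infty$-morphism whose linear term is the inclusion $H^0\oplus H^1\to B_\FF$. This inclusion is a quasi-isomorphism.

On a smooth curve every object of $D^b(C)$ has the form $\bigoplus_m\FF_m[-m]$. Apply the construction to $\bigoplus_m\FF_m$, with all the choices compatible with this decomposition. The result is a minimal $A_\infty$-category with objects $\FF_m$, and it remains to shift these objects.
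\ed

\subsection{$A_\infty$-constraint}

For the solution of Lemma \ref{an-lem}, equations \eqref{curv-eq} form an infinite system of quadratic relations between the tensors $e^{ij}_{ab}(I)$ and $c^i_a(I)$. We write out the simplest part of it, for $r=1$. Set
$$e_I(z,w)=\sum_{a,b}e^{11}_{ab}(I)w^az^b,\qquad \mathsf f(z,w)=\frac1{z-w}+e_\emptyset(z,w),\qquad \sum_ac^1_a(\emptyset)w^a=\sum_j\mathsf c_j(w)\xi_j.$$

\begin{prop}
The following expression does not depend on $z$:
$$\mathsf f(z,t)\mathsf f(z,t')-\mathsf f(t,t')\mathsf f(z,t)-\mathsf f(t',t)\mathsf f(z,t')-\sum_{j=1}^g\bigl(\mathsf c_j(t)e_j(z,t')+\mathsf c_j(t')e_j(z,t)\bigr).$$
\end{prop}

\Pf . Work modulo the ideal generated by the $x_j$, and write $t^a(t')^b$ for $\a t^a\b\a t^b\b$. By \eqref{D-eq},
$$D(\a t^a\b)=-\mathsf f(t,t')t^a-\mathsf f(t',t)(t')^a.$$
For $m\in M$ we also have $D[x_j,m]=(Dx_j)m+mDx_j$. Hence, the expression in question is the reduction of $DK+K^2=-W_0$.
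\ed

This is a Taylor series form of a higher genus Fay identity of the kind studied by D'Hoker and Schlotterer \cite{DS}. In \cite{DS2} they relate such identities to the flatness of a connection on configuration spaces.

\begin{thebibliography}{99}
\bibitem{BK} K.~Bannai, S.~Kobayashi, {\it Algebraic theta functions and the $p$-adic interpolation of Eisenstein--Kronecker numbers}, Duke Math. J. 153 (2010), 229--295.
\bibitem{BNR} M.~Bertola, C.~Norton, G.~Ruzza, {\it Higgs fields, non-abelian Cauchy kernels and the Goldman symplectic structure}, arXiv:2102.09520.
\bibitem{Chen} K.-T.~Chen, {\it Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977), 831--879.
\bibitem{DHS} E.~D'Hoker, M.~Hidding, O.~Schlotterer, {\it Constructing polylogarithms on higher-genus Riemann surfaces}, arXiv:2306.08644.
\bibitem{DS} E.~D'Hoker, O.~Schlotterer, {\it Fay identities for polylogarithms on higher-genus Riemann surfaces}, SciPost Phys. 21 (2026), 021.
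\bibitem{DS2} E.~D'Hoker, O.~Schlotterer, {\it Equivalence of flat connections and Fay identities on arbitrary Riemann surfaces}, arXiv:2602.09108.
\bibitem{FP} R.~Fisette, A.~Polishchuk, {\it $A_\infty$-algebras associated with curves and rational functions on $\mathcal M_{g,g}$. I}, arXiv:1208.6332.
\bibitem{GR} I.~Gelfand, V.~Retakh, {\it Determinants of matrices over noncommutative rings}, Funct. Anal. Appl. 25 (1991), 91--102.
\bibitem{Kaj} H.~Kajiura, {\it Fukaya categories of two-tori revisited}, arXiv:1811.12665.
\bibitem{Keller} B.~Keller, {\it Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. 3 (2001), 1--35.
\bibitem{LP} Y.~Lekili, T.~Perutz, {\it Arithmetic mirror symmetry for the $2$-torus}, arXiv:1211.4632.
\bibitem{P-Fay} A.~Polishchuk, {\it Triple Massey products on curves, Fay's trisecant identity and tangents to the canonical embedding}, arXiv:math/0107194.
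\bibitem{P-ell} A.~Polishchuk, {\it $A_\infty$-algebra of an elliptic curve and Eisenstein series}, arXiv:0911.2814.
\bibitem{P-mod} A.~Polishchuk, {\it Moduli of curves as moduli of $A_\infty$-structures}, arXiv:1312.4636.
\bibitem{P-EK} A.~Polishchuk, {\it $A_\infty$-algebras associated with elliptic curves and Eisenstein--Kronecker series}, arXiv:1604.07888.
\end{thebibliography}

\end{document}
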